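# Controlled KK-theory at a fixed scale, and the equivariant Milnor sequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Willett and Yu computed $\varprojlim$ and $\varprojlim^1$ of their tower of controlled $KK$-groups. We compute each term of the tower and show that it is a homology theory, with no loss of control. The proof works equivariantly for every second countable locally compact group $G$, and gives a Milnor sequence for $KK^G$. It follows that the closure of zero in $KK^G$ is a square-zero ideal, and that $KK^G$ is compactly assembled when $G$ is countable and discrete. No nuclearity or UCT hypothesis is used.

## 1. Introduction

### Previous results

Let $A,B$ be separable C\*-algebras with $A$ unital. Willett and Yu [WY] define groups $KK_\varepsilon(X,B)$ from projections that commute up to $\varepsilon$ with a finite set $X\subset A$. Their main theorem is an exact sequence
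$$0\to\varprojlim{}^1KK_{\varepsilon_n}(X_n,SB)\to KK(A,B)\to\varprojlim KK_{\varepsilon_n}(X_n,B)\to0,$$
whose outer terms are $\overline{\{0\}}$ and $KL(A,B)$ for the topology of [Da]. They also treat nonunital $A$. This extends a sequence of Schochet [Sc], which comes from a filtration of $A$ and requires the UCT. Willett [Wi] has since used these groups to describe $KL$ by almost multiplicative maps in the quasidiagonal case.

The strongest later structural results concern $E$-theory.

- Carrión and Schafhauser [CS] topologized $E(A,B)$ and showed that $EL$-equivalent algebras are $E$-equivalent. For $KK$, Dadarlat had proved this for nuclear algebras [Da, Corollary 5.2].
- Carrión [Ca] proved a Milnor sequence for $E(A,B)$; see also [Bu, §6.2].
- Bunke and Dünzinger [BD] proved that $E^G$ is compactly assembled for countable discrete $G$, and deduced that its phantom maps compose to zero. They note that compact assembly is not known for $KK^G$.

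These results apply to $KK$ where it agrees with $E$-theory, for instance for nuclear $A$ and trivial $G$. None of the results above identifies $KK_\varepsilon(X,B)$ for fixed $(X,\varepsilon)$. In the related quantitative $K$-theory of [OY], Bott periodicity and exactness are proved after relaxing the control.

### New results

Throughout, $G$ is a second countable locally compact group and $A,B$ are separable $G$-C\*-algebras. A *homology theory* is a homological functor from the triangulated category $KK^G$ to abelian groups that preserves countable direct sums.

A *scale* is a triple $c=(X,Y,\varepsilon)$, where $X$ is a finite subset of the unit ball of $A$, $Y\subset G$ is compact, and $\varepsilon>0$. We define controlled groups $KK^G_c(A,B)$ in §2. In §3 we define explicit separable $G$-algebras $J_\lambda$, indexed by a directed set of "bounds" $\lambda<c$.

**Theorem A.** *For every scale $c$ there is a natural isomorphism*
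$$KK^G_c(A,B)\cong\varinjlim_{\lambda<c}KK^G(J_\lambda,B),$$
*and $KK_c^G(A,-)$ is a homology theory.*

*If $G$ is trivial and $A$ is unital, the left side is the group $KK_\varepsilon(X,B)$ of [WY, §1.1 and Appendix A.1–A.2], and the isomorphism reads*
$$KK_\varepsilon(X,B)\cong\varinjlim_{\delta\uparrow\varepsilon}KK(J_{X,\delta},B).$$
*Here $J_{X,\delta}$ is the ideal generated by $p$ in the universal unital C\*-algebra*
$$C^*\big(A,\ p=p^*=p^2\ :\ \|[a,p]\|\le\delta\text{ for }a\in X\big).$$

Thus the controlled groups have Bott periodicity, six-term sequences for equivariantly semisplit extensions in $B$, and associative products
$$KK_c^G(A,B)\times KK^G(B,C)\to KK_c^G(A,C),$$
all at one and the same scale $c$, which need not be small.

Call a sequence of scales $c_n=(X_n,Y_n,\varepsilon_n)$ *exhausting* if the $X_n$ increase and have dense union in the unit ball, the $Y_n$ increase and eventually contain each compact set, and $\varepsilon_n\downarrow0$.

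**Theorem B.**

1. *In $KK^G$, the algebra $A$ is the homotopy colimit of a sequence $J_1\to J_2\to\cdots$ such that each transformation $KK^G(J_{n+1},-)\to KK^G(J_n,-)$ factors through a homology theory.*
2. *For every exhausting sequence there is an exact sequence, natural for $KK^G$-morphisms in $B$,*
$$0\to\varprojlim{}^1KK^G_{c_n}(A,SB)\to KK^G(A,B)\to\varprojlim KK^G_{c_n}(A,B)\to0.$$
3. *Give $KK^G(A,B)$ the weakest topology making the maps to the discrete groups $KK^G_{c_n}(A,B)$ continuous. Then $x_k\to x_\infty$ if and only if some element of $KK^G(A,C(\mathbb N\cup\{\infty\},B))$ has value $x_k$ at every $k\le\infty$.*

So the outer terms are $\overline{\{0\}}$ and the topological group $KL^G(A,B):=KK^G(A,B)/\overline{\{0\}}$. For trivial $G$, condition (3) and first countability characterize the usual topology [Da]. Theorems A and B therefore contain [WY, Theorems 1.1 and 1.2].

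**Theorem C.**

1. *A class $x\in KK^G(A,B)$ lies in $\overline{\{0\}}$ if and only if $H(x)=0$ for every homology theory $H$.*
2. *The Kasparov product of two such classes is zero. Hence every lift of a $KL^G$-equivalence is a $KK^G$-equivalence.*
3. *If $G$ is countable and discrete, the stable $\infty$-category $\mathrm{KK}^G_{\rm sep}$ of [BEL] is compactly assembled in the sense of [BD].*

To my knowledge, Theorems A and C are new even for trivial $G$.

**Sources of ideas.** Softened relations go back to Blackadar [Bl] and Exel [Ex]. Lemma 2 uses the Connes–Higson construction [CH]. Its first part is a form of the stable uniqueness argument of [DE, GS]. Its second part was suggested by the role of additive inverses in the unsuspension theorem of Dadarlat and Loring [DL]. The path (2) below is from [WY].

## 2. The controlled groups

Homomorphisms are equivariant, and modules are countably generated $G$-Hilbert $B$-modules. We write $\mathcal L(E)$ for the algebra of **$G$-continuous** adjointable operators on $E$. It contains the compact operators $\mathcal K(E)$. We write $x\equiv y$ if $x-y$ is compact. Paths are norm continuous.

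Until §5.3, $A$ and all its representations are unital.

Fix a scale $c=(X,Y,\varepsilon)$. Given $\rho:A\to\mathcal L(E)$, or a unital homomorphism $\rho$ into any $G$-algebra, put
$$|x|=|x|_c=\max\Big(\max_{a\in X}\|[\rho(a),x]\|,\ \max_{g\in Y}\|g\cdot x-x\|\Big).$$
This seminorm satisfies the Leibniz inequality. For a unitary $v$ and a projection $p$,
$$|x|\le2\|x\|,\qquad |v^*|=|v|,\qquad |vpv^*|\le|p|+2|v|.\tag{1}$$

**Definition.** A *$c$-cycle* $(E,\rho,p,e)$ consists of

- a representation $\rho:A\to\mathcal L(E)$;
- an invariant projection $e$ commuting with $\rho(A)$;
- a projection $p\equiv e$ with $|p|<\varepsilon$.

It is *trivial* if $p=e$. Let $KK^G_c(A,B)$ be the monoid of cycles under direct sum, modulo isomorphism, addition of trivial cycles, and paths of cycles in which only $p$ varies. Internal tensor products make it a functor of $B$.

A scale $c'=(X',Y',\varepsilon')$ is *finer* than $c$ if $Y\subset Y'$ and, for some $\eta\ge0$ with $\varepsilon'+2\eta\le\varepsilon$, every point of $X$ is within $\eta$ of $X'$. Then $c'$-cycles are $c$-cycles, which gives the forget-control maps. Exhausting sequences are cofinal for this preorder.

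We use three elementary paths. Let $\chi$ be the characteristic function of $(1/2,\infty)$, and let $R_t\in M_2(\mathbb C)$ be rotation through $\pi t/2$, for $0\le t\le1$.

**(P1)** If $p,q$ are projections with $\|p-q\|\le\eta<1/2$, then $\chi((1-t)p+tq)$ joins them through projections within $2\eta$ of $q$. These have seminorm at most $|q|+4\eta$. The path is constant modulo compacts if $p\equiv q$.

**(P2)** For a unitary $v$, the unitaries $V_t=(v\oplus1)R_t(v^*\oplus1)R_t^*$ join $1$ to $v\oplus v^*$, and $|V_t|\le2|v|$. If $v\equiv1$, then $V_t\equiv1$.

**(P3)** Put $P=\mathrm{diag}(1,0)$ and $P_t=R_t(1-P)R_t^*$. For a projection $q$,
$$\Lambda_t(q)=q\otimes P+(1-q)\otimes P_t\tag{2}$$
is a path of projections from $q\oplus(1-q)$ to $1\oplus0$. Since $\Lambda_t(q)=q\otimes(P-P_t)+1\otimes P_t$ and $\|P-P_t\|\le1$, we have $|\Lambda_t(q)|\le|q|$.

**Lemma 1.** *$KK_c^G(A,B)$ is a group.*

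*Proof.* The invariant unitaries $W_t=e\otimes1+(1-e)\otimes R_t$ commute with $A$ and satisfy $\Lambda_t(e)=W_t\Lambda_0(e)W_t^*$. So $W_t^*\Lambda_t(p)W_t$ is a path of cycles from $p\oplus(1-p)$ to $e\oplus(1-e)$. Thus $(E,\rho,1-p,1-e)$ is an inverse of $(E,\rho,p,e)$. ∎

### Standard facts

Besides split exactness and the other basic properties of $KK^G$, we use the following.

**(F1) Operator homotopy** ([Sk, Theorem 19]; equivariantly [BS, Remarques 5.11]; compare [GS, §2]). For unital $D$, elements of $KK^G(D,B)$ are represented by triples $(\varphi_0,\varphi_1,u)$. Here $\varphi_i:D\to\mathcal L(E_i)$ are unital, and $u:E_0\to E_1$ is a $G$-continuous operator which, modulo compacts, is an invariant unitary intertwiner. The triple is *degenerate* if these relations hold exactly. A triple representing zero can, after adding a degenerate triple, be joined to a degenerate triple by a path in which only $u$ varies. (This unital form follows from the usual one by compressing with $\varphi_i(1)$.)

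**(F2) Approximate units** [Ka, Lemma 1.4]. Let $M\subset\mathcal L(E)$ be a separable invariant C\*-subalgebra containing $\mathcal K(E)$. Then $\mathcal K(E)$ has a sequential approximate unit of positive contractions that is quasicentral in $M$ and asymptotically invariant, uniformly on compact subsets of $G$.

**(F3) Homotopy colimits** [MN, §2.4]. Let $C_\infty=\varinjlim C_n$ be a sequential inductive limit of separable $G$-algebras. Suppose $C_1\to C_\infty$ has an equivariant completely positive contractive section. Then $C_\infty$ is the homotopy colimit: the canonical maps fit into an exact triangle
$$\bigoplus C_n\xrightarrow{1-\mathrm{shift}}\bigoplus C_n\to C_\infty\to.$$

## 3. Soft algebras and a gluing lemma

A *bound* is a triple $\lambda=(X,\delta,\omega)$, where $\delta\ge0$ and $\omega:G\to[0,\infty]$ is continuous at $1$ with $\omega(1)=0$. A projection $p$ *obeys* $\lambda$ if
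$$\|[\rho(a),p]\|\le\delta\quad(a\in X),\qquad\|g\cdot p-p\|\le\omega(g)\quad(g\in G).$$
Write $\lambda<c$ if $\lambda$ and $c$ have the same $X$, $\delta<\varepsilon$, and $\sup_Y\omega<\varepsilon$. These bounds are directed by increasing $\delta$ and $\omega$. A $G$-continuous projection has $|p|<\varepsilon$ exactly when it obeys some $\lambda<c$.

Let $D_\lambda$ be the universal C\*-algebra generated by a unital copy of $A$ and projections $\mathbf p_g$, $g\in G$, subject to
$$\|[g\cdot a,\mathbf p_g]\|\le\delta\quad(a\in X),\qquad\|\mathbf p_{gh}-\mathbf p_g\|\le\omega(h).$$
The formula $g\cdot\mathbf p_h=\mathbf p_{gh}$ extends the action on $A$. Since $g\mapsto\mathbf p_g$ is continuous, this action is continuous and $D_\lambda$ is separable. Put $\mathbf p=\mathbf p_1$. Unital homomorphisms out of $D_\lambda$ correspond to pairs $(\rho,p)$ with $p$ obeying $\lambda$.

Sending $\mathbf p$ to $0$ or $1$ defines retractions $\mathrm{ev}_0,\mathrm{ev}_1:D_\lambda\to A$. Set
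$$J_\lambda=\ker\mathrm{ev}_0,\qquad T_c(B)=\varinjlim_{\lambda<c}KK^G(J_\lambda,B).$$
The colimit is taken along pullback by the canonical quotient maps. By split exactness, restriction gives
$$KK^G(D_\lambda,B)\cong KK^G(J_\lambda,B)\oplus KK^G(A,B).\tag{3}$$

Let $(\rho_0,\rho_1,u)$ be a triple for $A$ as in (F1), and let $p_i\in\mathcal L(E_i)$ be projections with $|p_i|<\varepsilon$ and $up_0\equiv p_1u$. These data form a triple for some $D_\lambda$ with $\lambda<c$. Restriction to $J_\lambda$ gives a class
$$\langle p_0,p_1;u\rangle\in T_c(B).$$
This class is additive, and it vanishes if $p_0=p_1=0$. It is invariant under compact perturbation of $u$ and under homotopy, meaning such data over $C([0,1],B)$.

If $\rho_0=\rho_1$ and $u=1$, we write $\langle p_0,p_1\rangle$. Then
$$\langle p,p\rangle=0,\qquad\langle p,q\rangle+\langle q,r\rangle=\langle p,r\rangle,\tag{4}$$
the second identity by the homotopy $\langle p\oplus q,q\oplus r;R_t\rangle$. We obtain a homomorphism
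$$\kappa:KK_c^G(A,B)\to T_c(B),\qquad[E,\rho,p,e]\mapsto\langle p,e\rangle.$$
It is natural in $B$. It also commutes with forgetting control, which on $T_c$ is pullback along the canonical maps $J_{(X,\delta+2\eta,\omega)}\to J_{(X',\delta,\omega)}$.

Part (b) of the next lemma is the step that avoids a loss of control.

**Lemma 2.** *Let $\rho:A\to\mathcal L(E)$ be a representation.*

**(a)** *Let $(u_t)_{t\in[0,1]}$ be a path in $\mathcal L(E)$ with $u_0=1$. Suppose that, modulo compacts, each $u_t$ is an invariant unitary commuting with $\rho(A)$. Then for every $\eta>0$ there is a unitary $w\equiv u_1$ with $|w|<\eta$.*

**(b)** *Let $p\equiv q$ be projections in $\mathcal L(E)$. There are paths of projections $(p_s),(q_s)$ on $E\oplus E$, indexed by a half-line and $G$-continuous uniformly in $s$, such that:*

- *$p_s\equiv q_s\equiv1\oplus0$;*
- *$p_s\to p\oplus(1-q)$ and $q_s\to q\oplus(1-q)$ strictly;*
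- *$p_s-q_s\to(p-q)\oplus0$ in norm;*
- *$\limsup|p_s|$ and $\limsup|q_s|$ are at most $\max(|p|,|q|)$.*

*Proof.* We work on $E$ in (a) and on $E\oplus E$ in (b), and write $\mathcal K$ for the compacts. Choose a separable unital invariant C\*-algebra $M$ of $G$-continuous operators containing $\mathcal K$, the image of $A$, and the paths $u_t$ or $f_p(t),f_q(t)$ used below.

Let $\mathfrak B$ consist of the bounded continuous functions $m:[1,\infty)\to M$ that are constant modulo $\mathcal K$ and $G$-continuous for the supremum norm. Put
$$\mathfrak A=\mathfrak B/C_0([1,\infty),\mathcal K).$$
An element of $\mathfrak B$ that tends to zero takes values in $\mathcal K$, so $\|[m]\|=\limsup\|m_s\|$. By $G$-continuity and compactness of $Y$, also $|[m]|=\limsup|m_s|$.

Interpolate the approximate unit of (F2) linearly to get $h\in\mathfrak B$. Then $k=[1-h]\in\mathfrak A$ is an invariant positive contraction that commutes with $M$ and annihilates $\mathcal K$. So there is a unital equivariant homomorphism
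$$\Gamma:C([0,1],M)\to\mathfrak A,\qquad\phi\otimes m\mapsto\phi(k)m,$$
which vanishes on $C_0((0,1],\mathcal K)$. Consequently
$$\|\Gamma(f)\|\le\max\Big(\|f(0)\|,\ \max_t\|f(t)+\mathcal K\|\Big).\tag{5}$$

Let $m\in\mathfrak B$ lift $\Gamma(f)$. Since $1-h_s\equiv1$, we have $m_s\equiv f(1)$. For $y\in\mathcal K$, (5) gives $\Gamma(f)y=f(0)y$ and $y\Gamma(f)=yf(0)$. Hence $m_s\to f(0)$ strictly.

(a) Take $f(t)=u_t$. By (5), $\Gamma(f)$ is an invariant unitary commuting with $\rho(A)$. Let $m$ be a lift. For large $s$, the unitary $w=m_s(m_s^*m_s)^{-1/2}$ has the required properties.

(b) Put
$$f_q(t)=\Lambda_t(q),\qquad f_p(t)=\Lambda_t(q)+\big((p-q)\oplus0\big).$$
Then $f_p(t)\equiv f_q(t)$, and $f_p(0)=p\oplus(1-q)$ is a projection. By (5), $\Gamma(f_p)$ and $\Gamma(f_q)$ are projections. Applying (5) to commutators and to $g\cdot f-f$, and using (P3), shows that both have seminorm at most $\max(|p|,|q|)$. Their difference is the constant $(p-q)\oplus0$.

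Choose self-adjoint lifts, and apply a continuous real function that agrees with $\chi$ outside $(1/4,3/4)$. The results are again lifts in $\mathfrak B$, and they are projection valued for large $s$. They have all the listed properties. ∎

## 4. Proof of Theorem A for unital $A$

### 4.1. Surjectivity of $\kappa$

Let $x\in T_c(B)$. By (3), we can write $x=\langle p_0,p_1;u\rangle$, where $(\rho_0,\rho_1,u)$ represents zero in $KK^G(A,B)$.

Apply (F1) to this triple, giving the added degenerate triple the projections $0$. We may then assume there is a path of triples $(\rho_0,\rho_1,u_t)$ with $u_1=u$ and with $u_0$ an invariant unitary intertwiner. Identify the two modules by $u_0$, so that $\rho_0=\rho_1$ and $u_0=1$.

Lemma 2(a) gives a unitary $w\equiv u$ with $|p_0|+4|w|<\varepsilon$. Let $V_t$ be the path (P2) for $w$. Modulo compacts it is invariant and commutes with $A$. By (1),
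$$\big\langle V_t(p_0\oplus0)V_t^*,\ p_1\oplus0\,;\ (w\oplus w^*)V_t^*\big\rangle$$
is a homotopy from $x$ to $\langle wp_0w^*,p_1\rangle$. So $x=\langle p,q\rangle$ for some projections $p\equiv q$ with $|p|,|q|<\varepsilon$.

Apply Lemma 2(b) to $p$ and $q$. Choose $s_0$ such that the suprema of $|p_s|$ and $|q_s|$ over $s\ge s_0$ are less than $\varepsilon$. Extend both paths to $s=\infty$ by their strict limits. They define $G$-continuous projections on the module $C([s_0,\infty],E\oplus E)$. Their difference is compact, because it is compact valued and norm continuous on $[s_0,\infty]$. This is a homotopy. With $e=1\oplus0$, (4) gives
$$x=\langle p\oplus(1-q),q\oplus(1-q)\rangle=\langle p_{s_0},q_{s_0}\rangle=\langle p_{s_0},e\rangle-\langle q_{s_0},e\rangle.$$
This lies in the image of $\kappa$, by Lemma 1.

### 4.2. Injectivity of $\kappa$

By Lemma 1 it suffices to prove the following.

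**Lemma 3.** *If $\kappa[E,\rho,p,e]=0$, there is a $c$-cycle $(F',\theta',r',e')$ such that $p\oplus r'$ and $e\oplus r'$ are joined by a path of $c$-cycles on $(E\oplus F',\rho\oplus\theta',e\oplus e')$.*

*Proof.* For some $\lambda<c$, the triple $((\rho,p),(\rho,e),1)$ for $D_\lambda$ represents zero on $J_\lambda$. It is degenerate on $A$, so by (3) it is zero in $KK^G(D_\lambda,B)$.

Apply (F1). Up to isomorphism, the added degenerate triple is $((\theta,r),(\theta,r),1)$ on a module $F$, with $r$ obeying $\lambda$. We get a path of triples whose operators $u_t$ satisfy $u_1=1$ and $u_0=U$. Here $U$ is an invariant unitary commuting with $(\rho\oplus\theta)(A)$, and
$$U(p\oplus r)U^*=e\oplus r.$$

Lemma 2(b), applied to the pair $(r,r)$, gives projections $r_s\equiv1\oplus0$ on $F\oplus F$ converging strictly to $r_\infty=r\oplus(1-r)$. After discarding an initial interval, we can choose $0<\eta<1/2$ with
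$$\max\big(|p|,\ \sup_s|r_s|\big)+4\eta<\varepsilon.\tag{6}$$

Now apply Lemma 2(a) to the algebra $D_\lambda$, its finite subset $X\cup\{\mathbf p\}$, its representation $(\rho\oplus\theta,p\oplus r)$, and the path $U^*u_t$. This gives a unitary $w\equiv U^*$ such that $v=Uw$ satisfies
$$v\equiv1,\qquad|v|<\eta,\qquad\|v(p\oplus r)v^*-e\oplus r\|<\eta.$$

Extend $v$ by the identity to $E\oplus F\oplus F$. The operators $y_s=0\oplus(r_s-r_\infty)$ tend to zero strictly, and $v-1$ is compact. Hence $\|vy_sv^*-y_s\|\to0$. So for some $s$,
$$\|v(p\oplus r_s)v^*-e\oplus r_s\|<\eta.$$

Double the module. Conjugation by the path (P2) joins $(p\oplus r_s)\oplus0$ to $v(p\oplus r_s)v^*\oplus0$. The path (P1) joins this to $(e\oplus r_s)\oplus0$. Both paths are constant modulo compacts, and by (1) and (6) they have seminorm less than $\varepsilon$. Take $r'=r_s\oplus0$ and $e'=(1\oplus0)\oplus0$. ∎

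### 4.3. The functor is a homology theory

As a directed colimit of representable functors, $T_c$ is homological on $KK^G$.

Let $B=\bigoplus_kB_k$. The coordinate projections show that $\bigoplus_kT_c(B_k)\to T_c(B)$ is injective. For surjectivity, represent a class by a cycle $(E,\rho,p,e)$, using §4.1. Since $p-e$ is compact, its image over $\bigoplus_{k>N}B_k$ has norm less than $\min(\varepsilon/4,1/2)$ for large $N$. By (P1), this part of the cycle represents zero. So the class comes from $\bigoplus_{k\le N}B_k$.

### 4.4. Comparison with the Willett–Yu groups

Let $G$ be trivial. Willett and Yu fix a representation $\pi=\pi_0\oplus\pi_0$ on $E=E_0\oplus E_0$, where $\pi_0$ is an infinite amplification of a unitally absorbing representation, and put $e=1\oplus0$. For nuclear $A$ this includes the representation in their Theorem 1.1. Their $KK_\varepsilon(X,B)$ is the set of path components of $c$-cycles on this fixed $(E,\pi,e)$.

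We use two facts from [WY, Appendix A.1–A.2]. First, this set is a group with zero $[e]$, under direct sum transported by a unitary identification $(E\oplus E,\pi\oplus\pi,e\oplus e)\cong(E,\pi,e)$. So there is a homomorphism
$$j:KK_\varepsilon(X,B)\to KK_c(A,B).$$
Second, any two unitally absorbing representations are approximately unitarily equivalent.

Let $(F,\theta,r,e')$ be a cycle and let $\eta>0$. Apply the second fact separately on the ranges of $e'\oplus e$ and of its complement. It shows that the sum of this cycle and $(E,\pi,e,e)$ is isomorphic to a cycle
$$(E,\pi',r',e)\quad\text{with}\quad\|\pi'(a)-\pi(a)\|<\eta\quad(a\in X).\tag{7}$$
Replacing $\pi'$ by $\pi$ changes the seminorm of a projection by at most $2\eta$.

*Surjectivity of $j$.* Given a cycle $(F,\theta,r,e')$, use (7) with $|r|+2\eta<\varepsilon$. With respect to $\pi'\oplus\pi$ we have $|R_t|\le\eta$. So $R_t(r'\oplus e)R_t^*$ is a path of cycles from $r'\oplus e$ to $e\oplus r'$. The given cycle is therefore equivalent to $(E,\pi,r',e)$.

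*Injectivity of $j$.* Suppose $j[p]=0$. Lemma 3 gives a cycle $(F,\theta,r,e')$ and a path from $p\oplus r$ to $e\oplus r$. Choose $\eta$ so that the seminorm along this path is less than $\varepsilon-2\eta$. Use (7) and replace $\pi'$ by $\pi$. We obtain a path of cycles for $\pi\oplus\pi$ from $p\oplus r'$ to $e\oplus r'$. Thus $[p]+[r']=[e]+[r']$ in the group $KK_\varepsilon(X,B)$, so $[p]=0$.

This proves Theorem A for unital $A$. From now on we identify $KK^G_c(A,-)$ with $T_c$. Pullback along $\mathrm{ev}_1:J_\lambda\to A$ defines natural maps
$$\psi_c:KK^G(A,B)\to KK^G_c(A,B),$$
compatible with forgetting control.

## 5. Proof of Theorem B

### 5.1. The filtration

By cofinality it suffices to treat one exhausting sequence. Choose $b\in C_c(G)$ with $b\ge0$ and $\int b=1$ for left Haar measure. Put
$$\ell(g)=\tfrac12\int|b(g^{-1}h)-b(h)|\,dh.$$
This is a continuous function $G\to[0,1]$ with $\ell(1)=0$.

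Choose increasing finite sets $X_n$ with dense union in the unit ball. Choose compact neighbourhoods $Y_n$ of $1$ with union $G$, such that $\operatorname{supp}b\subset Y_1$ and $Y_nY_1\subset Y_{n+1}$. Set
$$\delta_n=32^{-n},\qquad\varepsilon_n=2\delta_n,\qquad c_n=(X_n,Y_n,\varepsilon_n),\qquad\lambda_n=(X_n,\delta_n,\omega_n),$$
where $\omega_n=\delta_n\ell$ on $Y_n$ and $\omega_n=\infty$ elsewhere. Then $\lambda_n<c_n$. Write $D_n=D_{\lambda_n}$ and $J_n=J_{\lambda_n}$.

The relations tighten with $n$, giving surjections $D_n\to D_{n+1}$. Their limit is the universal algebra generated by $A$ and an invariant central projection, namely $A\oplus A$. So $\mathrm{ev}_1$ identifies $\varinjlim J_n$ with $A$.

Let $\mathcal K_G=\mathcal K(L^2G)$. On $L^2(G,D_1)$, with the diagonal action, the formula $(\tilde{\mathbf p}\xi)(g)=\mathbf p_g\xi(g)$ defines an invariant projection. It is a multiplier of $D_1\otimes\mathcal K_G$, and $\mathrm{ev}_0,\mathrm{ev}_1$ send it to $0,1$. Hence
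$$A\otimes\mathcal K_G\to J_1\otimes\mathcal K_G,\qquad y\mapsto\tilde{\mathbf p}\,y\,\tilde{\mathbf p},$$
is an equivariant completely positive contractive section of $\mathrm{ev}_1\otimes\mathrm{id}$.

By Morita equivalence, tensoring with $\mathcal K_G$ is naturally isomorphic to the identity of $KK^G$. So (F3) gives an exact triangle
$$\bigoplus J_n\xrightarrow{1-\mathrm{shift}}\bigoplus J_n\xrightarrow{\mathrm{ev}_1}A\to.\tag{8}$$
Applying $KK^G(-,B)$ gives the natural exact sequence
$$0\to\varprojlim{}^1KK^G(J_n,SB)\to KK^G(A,B)\to\varprojlim KK^G(J_n,B)\to0.\tag{9}$$

### 5.2. Interleaving the towers

Let $\alpha_n:KK^G(J_n,-)\to T_{c_n}$ be the canonical map.

**Lemma 4.** *There are natural maps $\beta_n:T_{c_{n+1}}\to KK^G(J_n,-)$ such that $\beta_n\alpha_{n+1}$ and $\alpha_n\beta_n$ are the connecting maps of the two towers.*

*Proof.* Let $\lambda<c_{n+1}$ and put $\eta=\varepsilon_{n+1}=\delta_n/16$. In $D_\lambda$ set $\bar p=\int b(h)\mathbf p_h\,dh$. Then $\|\bar p-\mathbf p\|\le\eta$. For $g\in Y_n$,
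$$\|g\cdot\bar p-\bar p\|=\Big\|\int\big(b(g^{-1}h)-b(h)\big)(\mathbf p_h-\mathbf p)\,dh\Big\|\le2\eta\,\ell(g),$$
because the integrand is supported in $Y_{n+1}$.

Put $p^t=\chi((1-t)\mathbf p+t\bar p)$. For self-adjoint $x,y$ with spectra within $1/4$ of $\{0,1\}$, integrating the resolvent identity over the circle $|z-1|=1/2$ gives $\|\chi(x)-\chi(y)\|\le8\|x-y\|$. We conclude:

1. $\|p^t-\mathbf p\|\le2\eta$, so $|p^t|_{c_n}\le5\eta<\delta_n$.
2. $p^1$ obeys $\lambda_n$, since $16\eta=\delta_n$.
3. If $\lambda=\lambda_{n+1}$, then every $p^t$ obeys $\lambda_n$, since also $\delta_{n+1}\le2\eta$.

By item 2, $\mathbf p\mapsto p^1$ defines a homomorphism $D_n\to D_\lambda$ fixing $A$. It commutes with $\mathrm{ev}_0$, so it restricts to $\sigma_\lambda:J_n\to J_\lambda$. These maps are compatible as $\lambda$ varies, and their pullbacks define $\beta_n$.

By item 3, $\sigma_{\lambda_{n+1}}$ is homotopic to the quotient map $J_n\to J_{n+1}$. This identifies $\beta_n\alpha_{n+1}$.

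By item 1, the projection $(p^t)\in C([0,1],D_\lambda)$ obeys some bound $\mu<c_n$, which we may take larger than $\lambda_n$. It gives a homotopy between the canonical map $J_\mu\to J_\lambda$ and the composite $J_\mu\to J_n\xrightarrow{\sigma_\lambda}J_\lambda$. This identifies $\alpha_n\beta_n$. ∎

Part (1) of Theorem B follows from (8), Lemma 4 and Theorem A. Interleaved towers have the same $\varprojlim$ and $\varprojlim^1$, so (9) gives part (2).

### 5.3. Nonunital algebras

For nonunital $A$, with unitization $A^+$, define
$$KK^G_c(A,B)=\ker\big(KK^G_c(A^+,B)\to KK^G_{(\emptyset,Y,\varepsilon)}(\mathbb C,B)\big),$$
where the map forgets $\rho$. The character $A^+\to\mathbb C$ kills $X$, so it induces a surjection $J_\lambda(A^+)\to J_\lambda(\mathbb C)$, where we use the empty finite set for $\mathbb C$. The unit map splits this surjection. Define $J_\lambda$ to be its kernel.

Under $\kappa$, forgetting $\rho$ is pullback along the splitting. Split exactness therefore gives the isomorphism of Theorem A for $A$. The resulting functor is a direct summand of a homology theory, so it is one too.

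The maps $\mathrm{ev}_1$, the completely positive section, the maps $\sigma_\lambda$ and the homotopies above all commute with the maps induced by $A^+\to\mathbb C$. So they restrict to the kernels, and $\varinjlim J_n=A$ by exactness of inductive limits. Thus (8), (9) and Lemma 4 hold for all $A$. This completes Theorem A and parts (1) and (2) of Theorem B.

### 5.4. The topology

Write $H_n=KK^G_{c_n}(A,-)$, $\psi_n=\psi_{c_n}$ and $B'=\bigoplus_{k\in\mathbb N}B$. Evaluation at $\infty$ on $C(\mathbb N\cup\{\infty\},B)$ splits and has kernel $B'$. So for part (3) we must show that $x_k\to0$ if and only if $(x_k)$ is the sequence of coordinates of a class in $KK^G(A,B')$.

If $y$ is such a class, then $\psi_n(y)\in H_n(B')=\bigoplus_kH_n(B)$ has finite support for each $n$. Hence $x_k\to0$.

Conversely, suppose $x_k\to0$. The elements $(\psi_n(x_k))_k\in H_n(B')$ are compatible as $n$ varies. By part (2) they come from some $y\in KK^G(A,B')$. Its coordinates $y_k$ satisfy
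$$x_k-y_k\in\varprojlim{}^1H_n(SB).$$
Represent this difference by $(z_{k,n})_n\in\prod_nH_n(SB)$. Finitely supported sequences represent zero in $\varprojlim^1$, so we may take $z_{k,n}=0$ for $n<k$. For each $n$, the sequence $(z_{k,n})_k$ then belongs to $H_n(SB')$. These elements define a class
$$z\in\varprojlim{}^1H_n(SB')\subset KK^G(A,B').$$
By naturality, $y+z$ has coordinates $x_k$. ∎

## 6. Proof of Theorem C

**(1)** Let $x\in\overline{\{0\}}=\bigcap_n\ker\psi_n$. By Lemma 4, the pullback of $x$ to every $J_n$ is zero. For a homology theory $H$, the triangle (8) gives $H(A)=\varinjlim H(J_n)$. Hence $H(x)=0$.

Conversely, suppose every homology theory kills $x$. Each $H_n$ is a homology theory by Theorem A, so naturality gives
$$\psi_n(x)=H_n(x)\big(\psi_n(1_A)\big)=0\quad\text{for all }n.$$

**(2)** By (1), the closures of zero form an ideal in the category $KK^G$, so $KL^G$ is a category.

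Let $x\in KK^G(A,B)$ and $y\in KK^G(B,C)$ lie in this ideal. Then $x\in\varprojlim^1H_n(SB)$. By naturality, $y\circ x$ is its image under $\varprojlim^1H_n(Sy)$. Each functor $H_n(S\,\cdot)$ is a homology theory, so $H_n(Sy)=0$ by (1). Thus $y\circ x=0$.

Now let $x,y$ lift mutually inverse $KL^G$-classes. Both composites have the form $1+z$ with $z^2=0$, so both are invertible. Hence $x$ is invertible.

**(3)** By [BEL], $\mathrm{KK}^G_{\rm sep}$ is a stable $\infty$-category with countable colimits. Its homotopy category is the triangulated category $KK^G$, and its countable coproducts are direct sums.

Following [BD], a morphism $C\to C'$ is *strongly compact* if, for every countable filtered diagram $(B_i)$, the square
$$\begin{array}{ccc}\operatorname{colim}_i\operatorname{Map}(C',B_i)&\to&\operatorname{Map}(C',\operatorname{colim}_iB_i)\\ \downarrow&&\downarrow\\ \operatorname{colim}_i\operatorname{Map}(C,B_i)&\to&\operatorname{Map}(C,\operatorname{colim}_iB_i)\end{array}$$
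has a diagonal filler from the upper right to the lower left. By [BD, §§1.2 and 2.1], an $\infty$-category with countable filtered colimits is compactly assembled if every object is the colimit of a sequence of strongly compact morphisms.

The colimit of $(J_n)$ is the cofibre of $1-\mathrm{shift}$, which is $A$ by (8). It remains to show that $J_n\to J_{n+1}$ is strongly compact.

Since $G$ is discrete, we may take $b$ to be the point mass at $1$, so that $\ell=1$ away from $1$. For $\delta_{n+1}\le\delta<\varepsilon_{n+1}$, let $\lambda(\delta)$ be the bound $\lambda_{n+1}$ with $\delta_{n+1}$ replaced by $\delta$ throughout. These bounds are cofinal below $c_{n+1}$. As $\varepsilon_{n+1}<\delta_n$, there are compatible quotient maps
$$J_n\to J_{\lambda(\delta)}\to J_{n+1}.$$
So the transformation of mapping spectra $\operatorname{map}(J_{n+1},-)\to\operatorname{map}(J_n,-)$ factors through the exact functor
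$$\mathbf H=\operatorname*{colim}_{\delta\uparrow\varepsilon_{n+1}}\operatorname{map}(J_{\lambda(\delta)},-).$$

By Theorem A, the homotopy groups of $\mathbf H$ are $H_{n+1}$ and $H_{n+1}(S\,\cdot)$, and these preserve countable sums. Hence $\mathbf H$ preserves countable sums and, being exact, all countable colimits. Therefore $\Omega^\infty\mathbf H$ preserves countable filtered colimits. The factorization through it supplies the filler
$$\operatorname{Map}(J_{n+1},\operatorname{colim}_iB_i)\to\Omega^\infty\mathbf H(\operatorname{colim}_iB_i)\simeq\operatorname{colim}_i\Omega^\infty\mathbf H(B_i)\to\operatorname{colim}_i\operatorname{Map}(J_n,B_i).$$
This proves Theorem C. ∎
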